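\documentclass{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\SSS}{\mathscr S}
\newcommand{\DDD}{\mathscr D}
\newcommand{\RRR}{\mathscr R}
\newcommand{\MMM}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[KFP equation in a domain]{Krein-Rutman result without friction and sharp ultracontractivity for Kinetic Fokker-Planck equations in a domain}
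\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a linear Kinetic Fokker-Planck (KFP) equation in a bounded domain with Maxwell reflection at the wall. We prove convergence to the first eigenfunction, at a constructive exponential rate, with no confining drift. The wall only has to satisfy a geometric condition, which holds whenever the specular fraction stays away from one. We also find the optimal ultracontractivity exponent for regular data. It equals $2d$ when the specular fraction stays away from one. For an arbitrary wall and a confinement rate $|v|^\sigma$, it equals $2d+(2/\sigma-1/2)_++(d-2)(1/\sigma-1)_+$, and exactly $d$ moments are lost when $\sigma=0$. These values are attained in a ball with specular reflection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The KFP equation in a domain}

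Let $\Omega\subset\R^d$ be a bounded connected open set of class $C^{1,1}$, with outward normal $n_x$. We write $\OO:=\Omega\times\R^d$ and $\UU:=(0,T)\times\OO$. This paper is about the equation
\begin{equation}\label{eq:KFP}
\partial_tf+v\cdot\nabla_xf=\Delta_vf+b\cdot\nabla_vf+cf\quad\text{in }\UU,\qquad f(0)=f_0,
\end{equation}
where $b(x,v)$, $\Div_vb(x,v)$ and $c(x,v)$ are bounded on bounded subsets of $\OO$.

Let $\Sigma:=\partial\Omega\times\R^d$, $\Sigma_\pm:=\{(x,v)\in\Sigma;\ \pm n_x\cdot v>0\}$, and let $\Sigma^x_\pm$ be the corresponding sets of velocities at $x$. We set $\Gamma:=(0,T)\times\Sigma$, $\Gamma_\pm:=(0,T)\times\Sigma_\pm$, and $\gamma_\pm f$ are the traces of $f$ on $\Gamma_\pm$. The Maxwell condition reads
\begin{equation}\label{eq:BC}
\gamma_-f=\iota_S\,\SSS\gamma_+f+\iota_D\,\MMM_x\int_{\Sigma^x_+}\gamma_+f\;n_x\cdot w\,dw\quad\text{on }\Gamma_-,
\end{equation}
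with
$$
\SSS g(x,v):=g(x,\VV_xv),\qquad \VV_xv:=v-2(n_x\cdot v)n_x,\qquad
\MMM_x(v):=\frac{e^{-|v|^2/(2\Theta_x)}}{(2\pi)^{\frac{d-1}2}\Theta_x^{\frac{d+1}2}}.
$$
The functions $\iota_S,\iota_D,\Theta$ on $\partial\Omega$ are merely measurable, with $\iota_S,\iota_D\ge0$, $\iota_S+\iota_D\le1$ and $0<\Theta_*\le\Theta_x\le\Theta^*$.

Carrapatoso, Gabriel, Medina and Mischler \cite{CGMM} studied this problem under a friction assumption, $b\cdot v\simeq|v|^\gamma$ at infinity with $\gamma>1$. In spaces with a strong enough weight, they proved that the semigroup is ultracontractive with some exponent, and that solutions approach the first eigenfunction at a constructive rate. We improve both results.

\smallskip
(1) We remove the friction assumption and the need for a strong weight, for a large class of walls. An example shows that this cannot be done for all walls, even if pure specular reflection is excluded.

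\smallskip
(2) We determine the optimal ultracontractivity exponent and, when it is unavoidable, the optimal loss of weight.

\subsection{Confinement by the drift or by the wall, and admissible weight functions}

Let $\jv:=(1+|v|^2)^{1/2}$. A weight function is either $\omega=\jv^k$ with $k>d+1$, and then $s:=0$, or $\omega=e^{\zeta\jv^s}$ with $\zeta>0$, $s\in(0,2]$, and $\zeta<1/(2\Theta^*)$ if $s=2$. We write $\|f\|_{L^p_\omega}:=\|\omega f\|_{L^p(\OO)}$. As in \cite{CGMM}, the growth of these norms is governed by
$$
\varpi_\infty:=c-b\cdot\nabla\log\omega+|\nabla\log\omega|^2-\Delta\log\omega,\qquad
\varpi_1:=\varpi_\infty-\Div_vb+2\Delta\log\omega .
$$
Our first condition involves a parameter $\sigma\ge0$ and puts no restriction on the wall. It asks for constants $K,\kappa>0$ such that
\begin{equation}\tag{F$_\sigma$}
|b|\le K\jv^{1+\sigma},\qquad -K\jv^\sigma\le\varpi_p\le K-\kappa\jv^\sigma\quad(p=1,\infty).
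\end{equation}
The assumptions of \cite{CGMM} imply (F$_\sigma$) with $\sigma=(\gamma+s-2)_+$. The weights called strongly confining there correspond to $\sigma>0$, and the weakly confining ones to $\sigma=0$.

Our second condition asks that fast particles keep meeting the non-specular part of the wall. We call $\psi\in C^2(\bar\OO)$ an \emph{escape function} if $\psi$, $\nabla_x\psi$, $\jv\nabla_v\psi$, $\nabla_{x,v}\nabla_v\psi$ are bounded and, for some $K>0$,
\begin{equation}\label{eq:escape}
v\cdot\nabla_x\psi\ge|v|-K\ \text{ in }\OO,\qquad
\psi(x,v)-\psi(x,\VV_xv)\le K(1-\iota_S(x))\ \text{ on }\Sigma_+ .
\end{equation}
The function $\psi=(x-x_0)\cdot v/\jv$ is an escape function as soon as
\begin{equation}\label{eq:Lions}
(x-x_0)\cdot n_x\le C\,(1-\iota_S(x))\quad\text{on }\partial\Omega
\end{equation}
for some $C$. In particular, \emph{there is an escape function in every domain if $\sup\iota_S<1$}. The second condition is
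\begin{equation}\tag{W}
\text{there is an escape function, and}\quad
\sup_{x\in\Omega}\Big(\frac{|b|}{\jv}+|\varpi_1|+|\varpi_\infty|\Big)=o(|v|)\ \text{ as }|v|\to\infty,
\end{equation}
and in that case we set $\sigma:=1$. For a polynomial weight, the growth restriction only says that $|b|=o(|v|^2)$ and $|c|+|\Div_vb|=o(|v|)$. There is no sign condition, so $b=0$ and $b=-v$ are allowed.

We say that $\omega$ is \emph{admissible with rate $\sigma$} if (F$_\sigma$) holds, or if (W) holds and $\sigma=1$. When an escape function exists, (F$_\sigma$) with $\sigma<1$ implies (W), so that every admissible weight is admissible with a rate $\sigma\ge1$.

\subsection{The main results}

For an admissible weight, \eqref{eq:KFP}--\eqref{eq:BC} defines a positive semigroup $f(t)=S(t)f_0$ on $L^p_\omega$, $1\le p\le\infty$. It is built in Section~\ref{sec:WP}, and it is the semigroup of \cite{CGMM} under the assumptions of that paper.

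\begin{theo}[Long time asymptotic]\label{theo:KR}
Assume {\rm(W)}, or {\rm(F$_\sigma$)} with $\sigma>0$. There is a unique triplet $(\lambda_1,f_1,\phi_1)$, with $\lambda_1\in\R$ and $\omega f_1,\ \omega^{-1}\phi_1$ nonnegative elements of $L^1\cap L^\infty$, such that
$$
S(t)f_1=e^{\lambda_1t}f_1,\qquad S(t)^*\phi_1=e^{\lambda_1t}\phi_1,\qquad\|f_1\|_{L^1_\omega}=\langle f_1,\phi_1\rangle=1 .
$$
The functions $f_1,\phi_1$ are continuous and positive in $\OO$. There are constructive constants $C\ge1$ and $\lambda_2<\lambda_1$ such that, for all $p\in[1,\infty]$, $f_0\in L^p_\omega$ and $t\ge0$,
\begin{equation}\label{eq:KR}
\|f(t)-e^{\lambda_1t}\langle f_0,\phi_1\rangle f_1\|_{L^p_\omega}\le Ce^{\lambda_2t}\|f_0-\langle f_0,\phi_1\rangle f_1\|_{L^p_\omega}.
\end{equation}
If {\rm(W)} holds and $\omega$ is polynomial, no moment is required of $f_0$: the function $\phi_1$ is bounded, the semigroup extends to $L^1(\OO)$, and
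\begin{equation}\label{eq:KRL1}
\|f(t)-e^{\lambda_1t}\langle f_0,\phi_1\rangle f_1\|_{L^1_\omega\cap L^\infty_\omega}\le Ce^{\lambda_2t}\|f_0\|_{L^1},\qquad\forall\,t\ge1 .
\end{equation}
\end{theo}

Here constructive means computable from the data, including $\omega$, and from the constants of the interior Harnack inequality.

Under (F$_\sigma$), this is essentially \cite[Theorem~1.2]{CGMM}, without the Lipschitz assumption on the wall temperature; see also \cite{FGM,CM}. The new case is (W). For instance, it gives exponential relaxation to a unique steady state for the frictionless equation $\partial_tf+v\cdot\nabla_xf=\Delta_vf$ between non-isothermal diffusive walls. When $\sup\iota_S<1$, it also extends \eqref{eq:KR} to all the weakly confining weights of \cite{CGMM}.

For a purely absorbing wall and linear friction, Leli\`evre, Ramil and Reygner \cite{LRR2} already need no sign condition on the friction. Relaxation driven by a Maxwell wall was studied for free transport by Bernou \cite{Be}, where the rate is polynomial. Escape functions and condition \eqref{eq:Lions} are borrowed from the theory of the wave equation \cite{MRS,Li88}. The last part of our proof is a Doblin-Harris argument of the kind used in \cite{HM,CaM,FGM,CGMM}.

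\medskip
For sharp short time bounds we use the regularity conditions
\begin{gather}
|\nabla_xb|+\jv|\nabla_vb|\lesssim\jv^{1+\sigma}\quad\text{in }\OO,\label{eq:R1}\\
\partial\Omega\in C^{2,1},\qquad|b(x,\VV_xv)-\VV_xb(x,v)|\lesssim\jv^2\quad\text{on }\Sigma.\label{eq:R2}
\end{gather}
The last inequality is automatic if $|b|\lesssim\jv^2$ or if $b=\beta(x,|v|)v$.

\begin{theo}[Ultracontractivity]\label{theo:ultra}
Let $\omega$ be admissible with rate $\sigma$. There are constructive $C,\lambda$ such that
\begin{equation}\label{eq:ultra}
\|f(t)\|_{L^\infty_\omega}\le Ce^{\lambda t}\,t^{-\alpha}\|f_0\|_{L^1_\omega},\qquad\forall\,t>0,
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\sigma>0$, $|b|\lesssim\jv^\nu$ with $\nu\ge2$, and $\alpha=2d+d(\nu/\sigma-1/2)_+$;
\item[(ii)] $\sup\iota_S<1$, \eqref{eq:R1} holds, and $\alpha=2d$;
\item[(iii)] $\sigma>0$, $d\ge2$, \eqref{eq:R1} and \eqref{eq:R2} hold, and
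$$
\alpha=\alpha_*:=2d+\Big(\frac2\sigma-\frac12\Big)_++(d-2)\Big(\frac1\sigma-1\Big)_+ .
$$
\end{enumerate}
If $\sigma=0$, $d\ge2$, and \eqref{eq:R1}, \eqref{eq:R2} hold, then
\begin{equation}\label{eq:ultraweak}
\|f(t)\|_{L^\infty_\omega}\le Ce^{\lambda t}\,t^{-2d}\|\jv^df_0\|_{L^1_\omega},\qquad\forall\,t>0 .
\end{equation}
\end{theo}

Case (i) needs no additional hypothesis, since one may take $\nu=\max(2,1+\sigma)$. It makes the exponent of \cite[Theorem~1.3]{CGMM} explicit. For $\sigma=0$, \cite[Proposition~4.10]{CGMM} loses $4(3d+1)(2d+3)$ moments if $\omega$ is polynomial, and a factor $\omega^{1/2}$ otherwise. For regular data, we lose $d$ moments in \eqref{eq:ultraweak} and none in (ii).

The exponent $2d$ is that of the Kolmogorov kernel. For absorbing walls it appears in the Gaussian bound of \cite{LRR1}, and \cite{HLW} proves kinetic Nash inequalities in the whole space and in an absorbing half-space. Boundedness and regularity up to the wall are studied in \cite{Si,DGY,Zhu} and, for the Maxwell condition, by Kim and Weidner \cite{KW}. To our knowledge, the optimal exponent and the optimal loss of weight were not known for reflecting walls.

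We prove a Nash inequality \cite{Na} by showing that a solution which dissipates little is close to its average over a box. This is the pseudo-Poincar\'e method \cite{SC}, and we reach the points of the box along kinetic trajectories in the spirit of \cite{GM,DMNZ}. The point is to find the right box. At speed $R$ and time $t$, its sides are $t^{1/2}$ in velocity, $t^{3/2}$ along the flight, $\min(t^{3/2},t/R^2)$ normal to the wall, and $\min(t^{3/2},t^{1/2}/R)$ in the $d-2$ remaining directions. Its inverse volume is comparable to
\begin{equation}\label{eq:K}
\KK(t,R):=t^{-2d}\,(1+\sqrt t\,R^2)\,(1+tR)^{d-2}.
\end{equation}
Fast particles gliding along a convex specular wall do stay in such a box, which is the content of our last result. For $\ell\ge0$, let $\mathcal N_\ell(t)\in[0,\infty]$ be the supremum of $\|f(t)\|_{L^\infty_\omega}/\|\jv^\ell f_0\|_{L^1_\omega}$ over nonzero $f_0\in C_c(\OO)$.

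\begin{theo}[Optimality]\label{theo:sharp}
{\rm(1)} For every admissible weight and $\ell\ge0$, we have $\mathcal N_\ell(t)\gtrsim t^{-2d}$ for small $t$.

{\rm(2)} Let $\Omega$ be the unit ball, $d\ge2$, $\iota_S\equiv1$, $b=\jv^{\gamma-2}v$ with $\gamma>1$, and $c=\Div_vb$. Let $\omega$ be a weight with $s\le\gamma$ which satisfies {\rm(F$_\sigma$)} for $\sigma=(\gamma+s-2)_+$. There is $t_0>0$ such that
\begin{equation}\label{eq:lower}
\mathcal N_\ell(t)\gtrsim R^{-\ell}\,\KK(t,R)\qquad\text{whenever }t\le t_0,\ R\ge1,\ tR^\sigma\le1 .
\end{equation}
Hence, for $t\le t_0$, $\mathcal N_0(t)\simeq t^{-\alpha_*}$ if $\sigma>0$, and $\mathcal N_\ell(t)=\infty$ for all $\ell<d$ if $\sigma=0$.

{\rm(3)} Let $\Omega=\{1/2<|x|<1\}$, $d\ge2$, $b=0$, $c=0$, and let $\omega$ be polynomial. If the inner sphere is specular and the outer one diffusive, then {\rm(W)} holds. If the roles are exchanged, there is no positive eigentriplet for which \eqref{eq:KR} holds with $p=1$.
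\end{theo}

Every exponential weight with $s<\gamma$ is allowed in (2), so all values $\sigma\ge0$ occur. For the harmonic Fokker-Planck operator with a Gaussian weight in a specular ball, the exact exponent is thus $2d+1/2$ and not $2d$. Curvature and large tangential velocities are also behind the counterexamples to the trace inequality of Niebel and Valentini \cite{NV}.

We leave two questions open: the best exponent for rough data when the one in (i) exceeds $2d$, and a necessary and sufficient condition on the wall in Theorem~\ref{theo:KR}.

\subsection{Organization of the paper}
In Section~\ref{sec:apriori}, a change of unknown reduces (F$_\sigma$) and (W) to a single class of problems, for which we prove an energy inequality. Section~\ref{sec:WP} constructs the semigroup. Theorems~\ref{theo:ultra}, \ref{theo:KR} and \ref{theo:sharp} are proved in Sections~\ref{sec:ultra}, \ref{sec:KR} and \ref{sec:sharp} respectively.

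We write $\TT:=\partial_t+v\cdot\nabla_x$, $\|\cdot\|_p$ for the unweighted $L^p$ norm in phase space, and $\|h\|_{1,m}:=\|\jv^mh\|_1$. We denote by $d\xi$ the surface measure on $\Sigma$ or $\Gamma$ multiplied by $|n_x\cdot v|$.

\section{Reduction and a priori estimates}\label{sec:apriori}

\subsection{The reduced problem}
A \emph{reduced problem} with rate $\sigma\ge0$ is a problem
\begin{equation}\label{eq:red}
\TT h=\Delta_vh+B\cdot\nabla_vh+Ph\ \text{ in }\UU,\qquad
\gamma_-h=\RRR\gamma_+h:=a\,\SSS\gamma_+h+(1-\bar a)\DDD\gamma_+h,
\end{equation}
where $\DDD g(x,v):=\mu_-(x,v)\int_{\Sigma^x_+}\mu_+(x,w)g(x,w)\,n_x\cdot w\,dw$ and, for some $K,\kappa>0$ and $k_0>d+1$,
\begin{gather}
|B|\le K\jv^{1+\sigma},\qquad-K\jv^\sigma\le P,\ P-\Div_vB\le K-\kappa\jv^\sigma,\label{eq:hypBP}\\
0\le a(x,v)\le\bar a(x)\le1,\qquad0\le\mu_\pm\le K\jv^{-k_0}.\label{eq:hypa}
\end{gather}
Its \emph{dual problem} has the same $\bar a$ and the coefficients
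\begin{gather*}
B^*(x,v)=B(x,-v),\qquad P^*(x,v)=(P-\Div_vB)(x,-v),\\
a^*(x,v)=a(x,-\VV_xv),\qquad\mu^*_\pm(x,v)=\mu_\mp(x,-v).
\end{gather*}
Since $(P^*-\Div_vB^*)(x,v)=P(x,-v)$, this is again a reduced problem with rate $\sigma$.

\begin{lem}\label{lem:red}
Let $\widetilde\omega:=\omega e^{\phi}$, where $\phi=0$ under {\rm(F$_\sigma$)}, and $\phi=-\eps_0\psi$ with $\eps_0>0$ small under {\rm(W)}. Under {\rm(F$_0$)} we also allow $\phi=\frac d2\log\jv$. Then $h:=\widetilde\omega f$ turns \eqref{eq:KFP}--\eqref{eq:BC} into a reduced problem with rate $\sigma$, where $\bar a=(1+\iota_S)/2$, $\mu_+=\widetilde\omega^{-1}$, and $\mu_-$ decays faster than any power of $\jv$. Each of the bounds $|b|\lesssim\jv^\nu$ with $\nu\ge2$, \eqref{eq:R1} and \eqref{eq:R2} is inherited by $B$ and $B^*$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
A direct computation gives $B=b-2\nabla_v\log\widetilde\omega$ and
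$$
P=c-b\cdot\nabla_v\log\widetilde\omega+|\nabla_v\log\widetilde\omega|^2-\Delta_v\log\widetilde\omega+v\cdot\nabla_x\phi .
$$
We have $|\nabla\log\omega|\lesssim\jv$, $|\nabla_v\phi|\lesssim\jv^{-1}$ and $|\nabla^2_v\phi|\lesssim1$. Therefore
$$
P=\varpi_\infty+v\cdot\nabla_x\phi+O\Big(1+\frac{|b|}{\jv}\Big),\qquad
P-\Div_vB=\varpi_1+v\cdot\nabla_x\phi+O\Big(1+\frac{|b|}{\jv}\Big),
$$
and the remainders vanish if $\phi=0$. Under (W), $-C|v|\le v\cdot\nabla_x\phi\le C-\eps_0|v|$ and the other terms are $o(|v|)$. This proves \eqref{eq:hypBP} in all cases.

On $\Sigma_-$ we find $a=\iota_Se^{\phi(x,v)-\phi(x,\VV_xv)}$. This equals $\iota_S$ if $\phi$ is radial. Under (W), take $\eps_0:=1/(4K)$ with $K$ from \eqref{eq:escape}. Then $a\le\iota_Se^{(1-\iota_S)/4}\le(1+\iota_S)/2$. Finally, $\mu_-=\iota_D(1-\bar a)^{-1}\widetilde\omega\MMM_x\le2\widetilde\omega\MMM_x$, with $\mu_-:=0$ where $\bar a=1$.

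The last claim follows from the bounds on $\psi$, and from the fact that $\nabla\log\omega$ and $\nabla\log\jv$ are Lipschitz and commute with $\VV_x$.
\end{proof}

The escape function thus trades half of the loss at the wall for a damping of order $|v|$ in the interior. Up to Section~\ref{sec:KR} we work with reduced problems, and we set
$$
\cA:=v\cdot\nabla_x+\Delta_v-B\cdot\nabla_v,\qquad\LL^*:=\cA+P-\Div_vB .
$$

\subsection{Traces and the energy inequality}
We use the trace theory of Mischler \cite[Section~4]{Mi}, in the form given in \cite[Theorems~3.1 and~3.2]{CGMM}.

\begin{theo}\label{theo:trace}
Let $u,\nabla_vu,G,H\in L^2_{\rm loc}(\bar\UU)$ satisfy $\TT u=\Div_vG+H$ in the sense of distributions. Then $u\in C([0,T];L^2_{\rm loc}(\OO))$, and $u$ has a trace $\gamma u$ with $(n_x\cdot v)\gamma u\in L^2_{\rm loc}(\bar\Gamma)$ such that
\begin{multline}\label{eq:Green}
\Big[\int_\OO\beta(u)\varphi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Sigma\beta(\gamma u)\varphi\,n_x\cdot v\\
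=\int_{t_1}^{t_2}\!\!\int_\OO\big\{\beta(u)\TT\varphi-G\cdot\nabla_v(\beta'(u)\varphi)+H\beta'(u)\varphi\big\}
\end{multline}
for all $\beta\in C^2(\R)$ with compactly supported $\beta''$ and all $\varphi\in C_c^\infty(\bar\UU)$. Weak convergence of $(u,\nabla_vu,G,H)$ in $L^2_{\rm loc}(\bar\UU)$ implies weak convergence of the traces.
\end{theo}

By approximation, $\varphi$ may be Lipschitz. The formula shows that $u\ge0$ implies $\gamma u\ge0$. If $h$ solves the equation in \eqref{eq:red} and $\varphi$ is also $C^2$ in $v$, it gives
\begin{equation}\label{eq:weak}
\Big[\int_\OO h\varphi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Sigma\gamma h\,\varphi\,n_x\cdot v=\int_{t_1}^{t_2}\!\!\int_\OO h\,(\partial_t+\LL^*)\varphi .
\end{equation}

We call $W\in C^\infty(\R^{2d})$ a \emph{multiplier} if $0<W\le1$, and $W=1$ on $\Sigma_+$ and outside a compact set. Multipliers play the role of the twisted weights of \cite{CM,CGMM}, but they do not involve the wall Maxwellian.

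\begin{lem}\label{lem:W}
For $k>d+1$ and $\eta>0$, there is a multiplier with $\int_{\Sigma^x_-}\jv^{-k}W|n_x\cdot v|\,dv\le\eta$ for all $x\in\partial\Omega$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Take $W=1-(1-\delta)\chi$, where $\chi\in C_c^\infty(\R^{2d};[0,1])$ vanishes on $\overline{\Sigma_+}$ and equals $1$ on the compact set $\{(x,v)\in\Sigma;\ n_x\cdot v\le-\delta,\ |v|\le1/\delta\}$. The integral is at most $\int\jv^{-k}(\delta|v|+\delta+|v|\one_{|v|>1/\delta})\,dv$, which tends to $0$ with $\delta$.
\end{proof}

\begin{lem}\label{lem:energy}
Let $\jv^{\sigma/2}u,\nabla_vu,G\in L^2(\UU)$, $H\in L^2_{\rm loc}(\bar\UU)$ and $uH\in L^1(\UU)$. Assume that
$$
\TT u-B\cdot\nabla_vu=\Div_vG+H,\qquad\gamma_-u\le\bar a\,\SSS(\gamma_+u)_++(1-\bar a)g,
$$
for some measurable $\bar a:\partial\Omega\to[0,1]$ and $g\ge0$ with $(1-\bar a)g^2\in L^1(\Gamma_-,d\xi)$. If $W$ is a multiplier and $u_+(t_1)\in L^2$, then
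\begin{multline*}
\Big[\int_\OO u_+^2W\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{\Sigma_+}(1-\bar a)(\gamma_+u)_+^2\,d\xi\le\int_{t_1}^{t_2}\!\!\int_{\Sigma_-}(1-\bar a)g^2W\,d\xi\\
+\int_{t_1}^{t_2}\!\!\int_\OO\big\{u_+^2\big(v\cdot\nabla_xW-\Div_v(BW)\big)-2G\cdot\nabla_v(u_+W)+2Hu_+W\big\}.
\end{multline*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $\beta_j$ vanish on $\R_-$, with $0\le\beta_j''\in C_c((0,\infty))$ increasing to $2$ on $(0,\infty)$. Then $\beta_j(z)\nearrow z_+^2$, and by convexity
$$
\beta_j(\gamma_-u)\le\bar a\,\beta_j(\SSS\gamma_+u)+(1-\bar a)g^2 .
$$
We use \eqref{eq:Green} with $\varphi=W\chi(|v|/R)$, where $\chi$ is a nonincreasing cutoff equal to $1$ near $0$. After the change of variables $v\mapsto\VV_xv$, the boundary term is at least
$$
\int_{t_1}^{t_2}\!\!\int_{\Sigma_+}(1-\bar a)\beta_j(\gamma_+u)\chi(|v|/R)\,d\xi-\int_{t_1}^{t_2}\!\!\int_{\Sigma_-}(1-\bar a)g^2W\,d\xi .
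$$
We integrate $\varphi B\cdot\nabla_v\beta_j(u)$ by parts, then let $j\to\infty$ and $R\to\infty$. We use monotone convergence on the boundary and at times $t_1,t_2$, and dominated convergence in the interior. The latter applies because $|B|/\jv+|\Div_vB|\lesssim\jv^\sigma$.
\end{proof}

By Lemma~\ref{lem:W} and the Cauchy-Schwarz inequality, we may fix a multiplier $W_0$ such that
\begin{equation}\label{eq:W0}
\int_{\Sigma^x_-}(\DDD g)^2W_0\,|n_x\cdot v|\,dv\le\frac12\int_{\Sigma^x_+}g^2\,|n_x\cdot v|\,dv\qquad\text{for all }g\text{ and }x .
\end{equation}
When $G=\nabla_vu$ and $H=Pu$, the interior term in Lemma~\ref{lem:energy} is the integral of
\begin{equation}\label{eq:interior}
-2|\nabla_vu_+|^2W+u_+^2\big\{(2P-\Div_vB)W+\cA W\big\}.
\end{equation}
The function $\cA W$ is bounded, and subtracting a constant $\lambda$ from $P$ only multiplies solutions by $e^{-\lambda t}$. We therefore assume from now on, for the problem and for its dual, that
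\begin{equation}\label{eq:norm}
(2P-\Div_vB)W+\cA W\le-\kappa\jv^\sigma W\qquad\text{for }W=W_0\text{ and }W=1 .
\end{equation}

\section{Well-posedness}\label{sec:WP}

\subsection{The $L^2$ framework}
A \emph{solution} of \eqref{eq:red} is a function $h$ such that, for every $T$,
$$
\jv^{\sigma/2}h,\ \nabla_vh\in L^2(\UU),\qquad(1-\bar a)\Big(\int_{\Sigma^x_+}\mu_+|\gamma_+h|\,n_x\cdot v\,dv\Big)^2\in L^1((0,T)\times\partial\Omega),
$$
and \eqref{eq:red} holds in the sense of distributions and traces. We set
$$
N(h):=\int_\OO h^2W_0\simeq\|h\|_2^2,\qquad
\DD(h):=\int_\OO\big(|\nabla_vh|^2+\jv^\sigma h^2\big)+\int_{\Sigma_+}(1-\bar a)(\gamma_+h)^2\,d\xi .
$$

\begin{prop}\label{prop:L2}
For $h_0\in L^2(\OO)$ there is a unique solution $h(t)=S_th_0$. The semigroup $S_t$ is positive and, for some $\kappa_0>0$,
\begin{equation}\label{eq:diss}
N(h(t_2))+\kappa_0\int_{t_1}^{t_2}\DD(h)\,dt\le N(h(t_1)),\qquad0\le t_1\le t_2 .
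\end{equation}
Its adjoint $S_t^*$ is the semigroup of the dual problem, conjugated by $v\mapsto-v$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
We adapt the scheme of \cite[Section~3]{CGMM}.

\smallskip\noindent\textit{Step 1. Uniqueness and positivity.}
Apply Lemma~\ref{lem:energy} to $u=\pm h$, with $g=\DDD(\gamma_+u)_+$ and $W=W_0$. The boundary term on the left is then finite, and by \eqref{eq:W0} half of it absorbs the one on the right. With \eqref{eq:interior} and \eqref{eq:norm}, we get \eqref{eq:diss} for $h_+$ and $h_-$ separately. Positivity, uniqueness and \eqref{eq:diss} follow.

\smallskip\noindent\textit{Step 2. Existence.}
For $\eps\in(0,1)$, we replace $P$ by $P_\eps:=P-\eps e^{\jv}$ and $\RRR$ by $(1-\eps)\RRR$. Let $\mathcal H$ be the Hilbert space of pairs $(h,g)$ with $\nabla_vh,\ e^{\jv/2}h\in L^2(\UU)$ and $g\in L^2(\Gamma_+,d\xi)$. For $\varphi\in C_c^\infty([0,T)\times\bar\OO)$ and $\Phi:=W_0\varphi$, set
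\begin{multline*}
\mathcal E((h,g),\varphi):=\int_\UU\big\{-h\TT\Phi+\nabla_vh\cdot\nabla_v\Phi-(B\cdot\nabla_vh+P_\eps h)\Phi\big\}\\
+\int_{\Gamma_+}g\Phi\,d\xi-(1-\eps)\int_{\Gamma_-}(\RRR g)\Phi\,d\xi .
\end{multline*}
Convexity and \eqref{eq:W0} give $\int_{\Gamma_-}(\RRR g)^2W_0\,d\xi\le\int_{\Gamma_+}g^2d\xi$. Integrating by parts and using \eqref{eq:norm} and Young's inequality, we obtain
$$
\mathcal E((\varphi,\gamma_+\varphi),\varphi)\ge\frac12N(\varphi(0))+\frac\eps2\int_{\Gamma_+}\varphi^2d\xi+\int_\UU\Big\{|\nabla_v\varphi|^2+\eps e^{\jv}\varphi^2\Big\}W_0 .
$$
By Lions' theorem \cite[Chap.~III]{Li61}, this coercivity yields $(h_\eps,g_\eps)\in\mathcal H$ with $\mathcal E((h_\eps,g_\eps),\varphi)=\int_\OO h_0\Phi(0)$ for all $\varphi$. Comparing with \eqref{eq:Green} for $\beta(z)=z$, we see that $h_\eps(0)=h_0$, $\gamma_+h_\eps=g_\eps$ and $\gamma_-h_\eps=(1-\eps)\RRR g_\eps$.

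Step~1 applies to $h_\eps$, uniformly in $\eps$. Along a subsequence, $\jv^{\sigma/2}h_\eps$ and $\nabla_vh_\eps$ converge weakly in $L^2(\UU)$, and $(1-\bar a)^{1/2}\gamma_+h_\eps$ converges weakly in $L^2(\Gamma_+,d\xi)$. By Theorem~\ref{theo:trace} the limit $h$ is a solution. By \eqref{eq:weak}, $h_\eps(t)\rightharpoonup h(t)$ in $L^2$ for each $t$.

\smallskip\noindent\textit{Step 3. Duality.}
Let $h^*_\eps$ be an approximate solution of the dual problem and $u_\eps(t,x,v):=h^*_\eps(T-t,x,-v)$. Then
$$
-\TT u_\eps=\Delta_vu_\eps-\Div_v(Bu_\eps)+P_\eps u_\eps,\qquad\gamma_+u_\eps=(1-\eps)\RRR^*\gamma_-u_\eps,
$$
where $\RRR^*$ is the adjoint of $\RRR$ for $d\xi$. The traces of $h_\eps$ and $u_\eps$ lie in $L^2(\Gamma,d\xi)$, so that \eqref{eq:Green} for $h_\eps\pm u_\eps$ extends to $\beta(z)=z^2$ and $\varphi=1$. Subtracting the two identities gives $[\int_\OO h_\eps u_\eps]_0^T=0$, and we let $\eps\to0$.
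\end{proof}

The same proof, without boundary terms, works if $\Omega$ is replaced by a flat torus. This is also true of the next one.

\subsection{The $L^1$ framework}
We say that $m\in\R$ is \emph{allowed} if, for some $k_1>d+1$,
$$
\mu_+\lesssim\jv^m,\qquad\mu_-\lesssim\jv^{-m-k_1},\qquad\sup_\OO\Big(|m|\frac{|B|}{\jv}-\frac\kappa2\jv^\sigma\Big)<\infty .
$$
By \eqref{eq:hypBP} and \eqref{eq:hypa}, every small enough $m\ge0$ is allowed.

\begin{prop}\label{prop:L1}
If $m$ is allowed, then
\begin{equation}\label{eq:L1}
\sup_{t\le1}\|S_th_0\|_{1,m}+\int_0^1\|S_th_0\|_{1,m+\sigma}\,dt\lesssim\|h_0\|_{1,m}.
\end{equation}
If $m'\in[m,m+\sigma]$ is also allowed, then
\begin{equation}\label{eq:gain}
\|S_th_0\|_{1,m'}\lesssim t^{-1}\|h_0\|_{1,m},\qquad0<t\le1 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:L1}]
We may assume $h_0\ge0$. Lemma~\ref{lem:W} gives a multiplier $W$ such that $\varphi:=\jv^mW$ satisfies
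$$
\mu_+(x,v)\int_{\Sigma^x_-}\mu_-\varphi\,|n_x\cdot w|\,dw\le\jv^m .
$$
Since $m$ is allowed, $\LL^*\varphi\le(C-\frac\kappa2\jv^\sigma)\varphi$. We test the equation for the approximate solution $h_\eps\ge0$ with $\varphi\,\chi(|v|/R)$ on $(0,t)$. The boundary term is at least
$$
\int_0^t\!\!\int_{\Sigma_+}(1-\bar a)\gamma_+h_\eps\jv^m\chi(|v|/R)\,d\xi-\int_0^t\!\!\int_{\Sigma_-}(1-\bar a)(\DDD\gamma_+h_\eps)\varphi\,d\xi .
$$
The second integral is finite and does not exceed the limit of the first as $R\to\infty$. All polynomial moments of $h_\eps$ are in $L^1(\UU)$, so the cutoff can be removed. Gr\"onwall's lemma gives \eqref{eq:L1} for $h_\eps$, and the bound passes to the weak limit. Finally, $t\|S_th_0\|_{1,m'}\lesssim\int_0^t\|S_rh_0\|_{1,m'}\,dr\lesssim\|h_0\|_{1,m}$.
\end{proof}

Taking $m=0$, we extend $S_t$ and $S_t^*$ to $L^1$ by density, to $L^\infty$ by duality and to $L^p$ by interpolation. We define $S(t):=\widetilde\omega^{-1}S_t\,\widetilde\omega$, up to the factor $e^{\lambda t}$ removed in \eqref{eq:norm}. By uniqueness, the choices of $\phi$ in Lemma~\ref{lem:red} give the same solutions. The $L^2_\omega$ solutions of \cite[Proposition~3.3]{CGMM} are solutions in our sense, so they also agree with ours.

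\section{Ultracontractivity}\label{sec:ultra}

\subsection{Three model problems}
We first treat reduced problems with pure specular reflection ($a=\bar a=1$, $\mu_\pm=0$), or without boundary. In these cases we take $W_0=1$. Each model comes with a function $\KK_j$:
\begin{enumerate}
\item[(M1)] specular reflection and $|B|\lesssim\jv^\nu$ with $\nu\ge2$; $\KK_1(T,R):=T^{-2d}(1+\sqrt TR^\nu)^d$;
\item[(M2)] a flat torus, $\sigma\ge1$, and $B$ satisfies \eqref{eq:R1}; $\KK_2(T,R):=T^{-2d}$;
\item[(M3)] specular reflection, $d\ge2$, and $B$ satisfies \eqref{eq:R1}, \eqref{eq:R2}; $\KK_3:=\KK$ from \eqref{eq:K}.
\end{enumerate}

\begin{prop}\label{prop:model}
Consider the model {\rm(M$j$)}. Let $m\ge0$ be allowed, and let $\alpha$ be such that
\begin{equation}\label{eq:Kbound}
\KK_j(T,R)\lesssim T^{-\alpha}R^{2m}\qquad\text{whenever }T\le1\le R\text{ and }TR^\sigma\le1 .
\end{equation}
Then $\|S_th_0\|_2^2\lesssim t^{-\alpha}\|h_0\|_{1,m}^2$ for $0<t\le1$.
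\end{prop}

We will use Nash's argument twice, in the following form.

\begin{lem}\label{lem:iter}
Let $y:[0,1]\to\R_+$ be bounded and $\theta\in(0,1)$. If $y(t+T)\le\theta y(t)+AT^{-\alpha}$ whenever $0\le t<t+T\le1$, then $y(t)\le C_{\theta,\alpha}At^{-\alpha}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:iter}]
Choose $q\in(0,1)$ with $\theta q^{-\alpha}<1$. Iterating along the times $q^jt$ gives $y(t)\le A((1-q)t)^{-\alpha}\sum_{j\ge0}(\theta q^{-\alpha})^j$.
\end{proof}

\subsection{Localization}
Fix $T\in(0,1/4]$ and a solution $h\ge0$ of a model problem. For $R\in\{1,2,4,\dots\}$, let $A_1:=\{|v|\le2\}$ and $A_R:=\{R/2\le|v|\le2R\}$ if $R\ge2$. Take smooth radial functions $\chi_R\ge0$ supported in $A_R$, with $\sum_R\chi_R^2=1$ and $|\nabla^i\chi_R|\lesssim R^{-i}$. We set
$$
h_R:=\chi_Rh,\qquad m_R(t):=\int_{\Omega\times A_R}h(t),
$$
$$
D_R:=\int_0^{4T}\!\!\int_{\Omega\times A_R}\big(|\nabla_vh|^2+\jv^\sigma h^2\big),\qquad E_R:=\int_0^{4T}\|h_R\|_2^2\,dt .
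$$
If $TR^\sigma>1$, the damping alone gives
\begin{equation}\label{eq:high}
E_R\lesssim TD_R .
\end{equation}
In the rest of this subsection and in the next one, \emph{we assume $TR^\sigma\le1$}. Implicit constants do not depend on $h$, $T$ or $R$. We have $\TT h_R-B\cdot\nabla_vh_R=\Div_vG_R+H_R$ with
$$
G_R:=\chi_R\nabla_vh,\qquad H_R:=Ph_R-\nabla\chi_R\cdot(\nabla_vh+Bh).
$$
Since $|H_R|\lesssim(|\nabla_vh|+R^\sigma h)\one_{A_R}$, it follows that
\begin{equation}\label{eq:GH}
\int_0^{4T}\big(\|\nabla_vh_R\|_2^2+\|G_R\|_2^2+T\|H_R\|_2^2\big)\,dt\lesssim D_R .
\end{equation}

We next remove the boundary by the mirror extension, as in \cite{GHJO,DGY,Zhu}. Write $y=(y',y_d)$ and $\VV y:=(y',-y_d)$. Let $X_0(y')$ be a local parametrization of $\partial\Omega$, $n_0:=n\circ X_0$, and let $\rho\in C_c^\infty(\R^{d-1})$ have integral $1$. We set
$$
X(y):=X_0(y')-y_d\int n_0(y'-y_dz)\rho(z)\,dz,\qquad J:=DX .
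$$
An integration by parts shows that each first derivative of $X-X_0$ has the form $\int n_0(y'-y_dz)\widetilde\rho(z)\,dz$ with $\widetilde\rho\in C_c^\infty$. Hence $X\in C^{1,1}$, and $X\in C^{2,1}$ in (M3). On $\{y_d=0\}$ we have $\partial_dX=-n$, and so $J\VV=\VV_xJ$. On a small cube $U$ centered at $0$, $X$ is thus a diffeomorphism which maps $\{y_d>0\}$ into $\Omega$. Near interior points we take for $X$ a translation.

We cover $\bar\Omega$ by finitely many sets $X(\frac12U)$ and take a subordinate smooth partition of unity. For each element $\zeta$ of the partition, let
\begin{gather*}
u(t,y,w):=(\zeta h_R)(t,X(y),J(y)w),\\
F(y,w):=J(y)^{-1}\big\{B(X(y),J(y)w)+D^2X(y)(w,w)\big\}.
\end{gather*}
In a boundary chart these formulas are used for $y_d>0$. For $y_d<0$ we set $u(t,y,w):=u(t,\VV y,\VV w)$ and $F(y,w):=\VV F(\VV y,\VV w)$. The function $u$ is supported in $\frac12U\times\{|w|\lesssim R\}$, and the map $\zeta h_R\mapsto u$ preserves $L^p$ norms up to constants.

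\begin{lem}\label{lem:chart}
In $(0,4T)\times\R^{2d}$ we have $(\partial_t+w\cdot\nabla_y-F\cdot\nabla_w)u=\Div_wG+H$, where
\begin{equation}\label{eq:GHu}
\int_0^{4T}\big(\|\nabla_wu\|_2^2+\|G\|_2^2\big)\lesssim D_R,\qquad\int_0^{4T}\|H\|_2^2\lesssim\frac{D_R}T+R^2E_R .
\end{equation}
On $U\times\{|w|\lesssim R\}$ we have $|\Div_wF|\lesssim R+R^\sigma$, and $|F|\lesssim R^\nu$ in {\rm(M1)}. In {\rm(M2)} and {\rm(M3)},
\begin{equation}\label{eq:LipF}
|\nabla_yF|\lesssim R(R+R^\sigma),\qquad|\nabla_wF|\lesssim R+R^\sigma,
\end{equation}
apart from a jump of size $O(R^2)$ across $\{y_d=0\}$ in a boundary chart.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:chart}]
The function $\zeta h_R$ has the sources $\zeta G_R$ and $\zeta H_R+h_R\,v\cdot\nabla\zeta$. The change of variables $(x,v)=(X(y),J(y)w)$ is locally bi-Lipschitz, with Jacobian $j=(\det J)^2$. It turns $v\cdot\nabla_x$ into $w\cdot\nabla_y-F_0\cdot\nabla_w$, where $F_0:=J^{-1}D^2X(w,w)$ satisfies $\Div_wF_0=w\cdot\nabla_y\log j$.

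Given a test function $\varphi$, we use \eqref{eq:Green} for $\zeta h_R$, with $\beta(z)=z$ and the Lipschitz test function $j^{-1}\{\varphi(t,y,w)+\varphi(t,\VV y,\VV w)\}$. This function and $\gamma(\zeta h_R)$ are both invariant under $\VV_x$ on $\Sigma$, so the boundary term vanishes. What remains is the weak form of the equation for $u$. Here $G=J^{-1}\zeta G_R$ is extended like $F$, and $H=\zeta H_R+h_R\,v\cdot\nabla\zeta$ is extended like $u$. Thus \eqref{eq:GHu} follows from \eqref{eq:GH}.

The bounds on $F$ are read from its definition. Its jump at $y_d=0$ is
$$
J^{-1}\{B(x,v)-\VV_xB(x,\VV_xv)\}+O(|w|^2),
$$
which is $O(R^2)$ by \eqref{eq:R2}.
\end{proof}

\subsection{Shift estimates and an occupation time estimate}
We compare a solution with a deformed copy of itself. Suppose that $z$ has bounded support, satisfies the specular condition, and solves $\TT z-B\cdot\nabla_vz=\Div_vG+H$ on $(t-\tau,t)$ with $z(t-\tau)=0$. If $\tau|\Div_vB|\lesssim1$ on the support, then Lemma~\ref{lem:energy} for $\pm z$ with $W=1$ and Gr\"onwall's lemma give
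\begin{equation}\label{eq:stab}
\|z(t)\|_2^2\lesssim\int_{t-\tau}^t\big(\|\nabla_vz\|_2^2+\|G\|_2^2+\tau\|H\|_2^2\big).
\end{equation}
The same holds for compactly supported $z$ in a chart, with $F$ in place of $B$. We fix a smooth nondecreasing function $\varrho$ with $\varrho(0)=0$, $\varrho(1)=1$ and $\varrho'\in C_c^\infty((0,1))$.

\begin{lem}[Shifts in position]\label{lem:space}
For small $\eps>0$, set $\tau_i:=\eps\min(T,\sqrt TR^{-\nu})$ for all $i$ in {\rm(M1)}, $\tau_i:=\eps T$ for all $i$ in {\rm(M2)}, and
$$
\tau_1=\dots=\tau_{d-1}:=\eps\min(T,R^{-1}),\qquad\tau_d:=\eps\min(T,\sqrt TR^{-2})\qquad\text{in {\rm(M3)}}.
$$
If $k\in\R^d$ is parallel to the $i$-th axis and $|k|\le\sqrt T\tau_i$, then
$$
\int_T^{3T}\|u(t,\cdot+k,\cdot)-u(t)\|_2^2\,dt\lesssim TD_R+\eps^2E_R,
$$
with a constant independent of $\eps$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:space}]
Let $\tau:=\tau_i$. In all cases $\tau\le T$, $\tau R^\sigma\le1$ and $\tau R\le\eps$; in (M2) this uses $\sigma\ge1$. Fix $t\in(T,3T)$ and set, for $r\in(t-\tau,t)$,
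$$
\eta(r):=\varrho\Big(\frac{r-t+\tau}\tau\Big)k,\qquad\widetilde u(r,y,w):=u(r,y+\eta(r),w+\eta'(r)).
$$
We define $\widetilde F,\widetilde G,\widetilde H$ by the same substitution. We have $|\eta|\le\sqrt T\tau\le\eps$, $|\eta'|\lesssim\sqrt T$ and $|\eta''|\lesssim\sqrt T/\tau$. In particular $\widetilde u$ is supported in $U\times\{|w|\lesssim R\}$. It solves
$$
(\partial_r+w\cdot\nabla_y-F\cdot\nabla_w)\widetilde u=\Div_w\widetilde G+\widetilde H+Y\cdot\nabla_w\widetilde u,\qquad Y:=\widetilde F-F+\eta'' .
$$
We claim that $|Y|\lesssim\sqrt T/\tau$ on this support. In (M1) this follows from $|F|\lesssim R^\nu\le\sqrt T/\tau$. In (M2) and (M3), \eqref{eq:LipF} contributes
$$
(R+R^\sigma)(R\sqrt T\tau+\sqrt T)\lesssim\sqrt T/\tau .
$$
The jump of $F$ is crossed only in (M3) with $i=d$, and then $R^2\le\sqrt T/\tau$.

The function $z:=\widetilde u-u$ vanishes at $r=t-\tau$, and $z(t)=u(t,\cdot+k,\cdot)-u(t)$. By \eqref{eq:stab},
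$$
\|z(t)\|_2^2\lesssim\int_{t-\tau}^t\Big(\frac T\tau\|\nabla_wu\|_2^2+\|G\|_2^2+\tau\|H\|_2^2\Big).
$$
Integration in $t$ brings a factor $\tau$, and we conclude with \eqref{eq:GHu}.
\end{proof}

When $TR>1$, these shifts are too short in the direction of flight. We recover that direction by a change of time, which preserves the specular condition exactly. Let $s_0:=T^{3/2}/R\le T$.

\begin{lem}[Shifts in time]\label{lem:time}
In {\rm(M3)}, $\|h_R(t+s')-h_R(t)\|_2^2\lesssim D_R$ for $t\in(T,3T)$ and $0\le s'\le s_0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
For $r\in(0,t)$, let $\vartheta(r):=r+s'\varrho(r/t)$ and
$$
\widetilde h(r,x,v):=h_R\big(\vartheta(r),x,v/\vartheta'(r)\big).
$$
We define $\widetilde G,\widetilde H$ from $G_R,H_R$ in the same way. The function $\widetilde h$ satisfies the specular condition, is supported in $\{|v|\lesssim R\}$, and solves
$$
\TT\widetilde h-B\cdot\nabla_v\widetilde h=\Div_v(\vartheta'^2\widetilde G)+\vartheta'\widetilde H+Y\cdot\nabla_v\widetilde h,\qquad
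Y:=\vartheta'^2B\Big(x,\frac v{\vartheta'}\Big)-B(x,v)-\frac{\vartheta''}{\vartheta'}v .
$$
We have $0\le\vartheta'-1\lesssim s_0/T\le1$ and $|\vartheta''|\lesssim s_0/T^2$. By \eqref{eq:hypBP} and \eqref{eq:R1},
$$
|Y|\lesssim\frac{s_0}TR^{1+\sigma}+\frac{s_0}{T^2}R\lesssim T^{-1/2}.
$$
The difference $\widetilde h-h_R$ vanishes at $r=0$ and equals $h_R(t+s')-h_R(t)$ at $r=t$. We conclude by \eqref{eq:stab} with $\tau=t$ and by \eqref{eq:GH}.
\end{proof}

We introduce the time averages
$$
\bar h_R(t):=\int_0^1\varrho'(r)h_R(t+rs_0)\,dr,\qquad\bar m_R(t):=\int_0^1m_R(t+rs_0)\,dr .
$$
The next lemma says that a fast particle spends little time in a small ball. The test function is that of Lions and Perthame \cite{LP}, with a correction at the wall.

\begin{lem}[Occupation time]\label{lem:occ}
In {\rm(M3)}, for $R\ge2$, $x_0\in\R^d$ and $\ell>0$,
$$
\int_{\OO\cap\{|x-x_0|\le\ell\}}\bar h_R(t)\lesssim\frac\ell{T^{3/2}}\,\bar m_R(t).
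$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:occ}]
Extend $n$ to a Lipschitz field on $\bar\Omega$ and set
$$
Z(x):=\frac{x-x_0}{(\ell^2+|x-x_0|^2)^{1/2}}-n(x),\qquad\varphi:=R^{-1}\chi_R(v)\,Z(x)\cdot v .
$$
Since $Z\cdot n\le0$ on $\partial\Omega$, the specular condition gives
$$
\int_\Sigma\gamma h\,\varphi\,n_x\cdot v=\frac2R\int_{\Sigma_+}\gamma_+h\,\chi_R\,(Z\cdot n_x)(n_x\cdot v)^2\le0 .
$$
Moreover $v\cdot DZ\,v\ge\ell^2(\ell^2+|x-x_0|^2)^{-3/2}|v|^2-C|v|^2$. Hence $|\varphi|\lesssim\one_{A_R}$ and
$$
\LL^*\varphi\ge\frac R{12\,\ell}\,\chi_R\one_{|x-x_0|\le\ell}-C(R+R^\sigma)\one_{A_R}.
$$
We use \eqref{eq:weak} with the test function $\varrho'((\cdot-t)/s_0)\varphi$ and obtain
$$
\frac R\ell\int_{\OO\cap\{|x-x_0|\le\ell\}}\bar h_R(t)\lesssim\Big(\frac1{s_0}+R+R^\sigma\Big)\bar m_R(t)\lesssim\frac R{T^{3/2}}\,\bar m_R(t).\qedhere
$$
\end{proof}

\subsection{The $L^1-L^2$ estimate for the model problems}

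\begin{proof}[Proof of Proposition~\ref{prop:model}]
By positivity we may assume $h_0\ge0$.

\smallskip\noindent\textit{Step 1. One dyadic shell.}
We claim that, if $TR^\sigma\le1$,
\begin{equation}\label{eq:shell}
\int_T^{3T}\|h_R\|_2^2\le C\big(TD_R+\eps^2E_R\big)+C_\eps\,\KK_j(T,R)\int_0^{4T}m_R^2,
\end{equation}
with $C$ independent of $\eps$. It suffices to bound $\int_T^{3T}\|u\|_2^2$ in each chart. Let $\mathsf A$ be the convolution with the normalized indicator function of the box
$$
\mathcal Q:=\prod_{i=1}^d[-\sqrt T\tau_i,\sqrt T\tau_i]\times\{|w|\le\sqrt T\}.
$$
A shift in $w$ of length at most $\sqrt T$ changes $u$ by at most $\sqrt T\|\nabla_wu\|_2$ in $L^2$. Together with Lemma~\ref{lem:space}, this gives
\begin{equation}\label{eq:pseudo}
\int_T^{3T}\|u-\mathsf Au\|_2^2\lesssim TD_R+\eps^2E_R .
\end{equation}
On the other hand, $\|\mathsf Au\|_2^2\le|\mathcal Q|^{-1}\|u\|_1^2\lesssim|\mathcal Q|^{-1}m_R^2$. In (M1), in (M2), and in (M3) with $TR\le1$, we have $|\mathcal Q|^{-1}\le C_\eps\KK_j(T,R)$, and \eqref{eq:shell} follows.

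There remains (M3) with $TR>1$, so that $R\ge2$ and
$$
|\mathcal Q|^{-1}\le C_\eps T^{-2d}(\sqrt TR^2)(TR)^{d-1}.
$$
Let $\bar u$ be obtained from $\bar h_R$ as $u$ is from $h_R$. We write $u=(u-\mathsf Au)+\mathsf A(u-\bar u)+\mathsf A\bar u$. By Lemma~\ref{lem:time}, $\int_T^{3T}\|\mathsf A(u-\bar u)\|_2^2\lesssim TD_R$.

The projection of $\mathcal Q$ on the $y$ variables has diameter $O(\sqrt T/R)$, and the map $y\mapsto X(y',|y_d|)$ is Lipschitz. Lemma~\ref{lem:occ} with $\ell\simeq\sqrt T/R$ therefore gives $\|\mathsf A\bar u\|_\infty\lesssim|\mathcal Q|^{-1}(TR)^{-1}\bar m_R$. Hence
$$
\|\mathsf A\bar u\|_2^2\le\|\mathsf A\bar u\|_\infty\|\bar u\|_1\le C_\eps\KK_3(T,R)\,\bar m_R^2 .
$$
By Jensen's inequality $\int_T^{3T}\bar m_R^2\le\int_0^{4T}m_R^2$, and \eqref{eq:shell} is proved.

\smallskip\noindent\textit{Step 2. Summation.}
Let $y(t):=\|h(t)\|_2^2$, which is nonincreasing. We have
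$$
\sum_RD_R\lesssim y(0)-y(4T),\qquad\sum_RE_R\le4Ty(0),\qquad\sum_RR^{2m}m_R(t)^2\lesssim\|h(t)\|_{1,m}^2,
$$
the first bound being \eqref{eq:diss}. We sum \eqref{eq:shell} and \eqref{eq:high} over $R$, divide by $2T$, and use \eqref{eq:Kbound} and \eqref{eq:L1}. This yields
$$
y(4T)\le C_1\big(y(0)-y(4T)\big)+C_1\eps^2y(0)+C_\eps T^{-\alpha}\|h_0\|_{1,m}^2 .
$$
We fix $\eps$ with $C_1\eps^2\le1/2$. Then $y(4T)\le\theta y(0)+CT^{-\alpha}\|h_0\|_{1,m}^2$ with $\theta:=(C_1+\frac12)/(C_1+1)<1$. By \eqref{eq:L1}, the same holds from any starting time in $[0,1]$, and Lemma~\ref{lem:iter} concludes.
\end{proof}

\subsection{Conclusion of the proof of the ultracontractivity property}

\begin{proof}[Proof of Theorem~\ref{theo:ultra}]
In case (ii) we may assume $\sigma\ge1$, since an escape function exists. We use Lemma~\ref{lem:red}. In cases (i)--(iii) we take $\widetilde\omega\simeq\omega$ and $m=0$. For \eqref{eq:ultraweak} we take $\widetilde\omega=\omega\jv^{d/2}$ and $m=d/2$. In each case $m$ is allowed for the reduced problem and for its dual.

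We attach (M1) to (i), (M2) to (ii), and (M3) to (iii) and \eqref{eq:ultraweak}. Then \eqref{eq:Kbound} holds with the stated exponent. Indeed, if $\sigma>0$, the worst case is $R=T^{-1/\sigma}$. If $\sigma=0$, we use $\KK(T,R)\lesssim T^{-2d}R^d$.

\smallskip\noindent\textit{Step 1. Comparison with a model.}
Let $h\ge0$ solve \eqref{eq:red}. We claim that a solution $\hat h\ge0$ of the model with the same initial datum satisfies
\begin{equation}\label{eq:compare}
\|(h-\hat h)_+(T)\|_2^2\lesssim\int_0^T\DD(h)\,dt .
\end{equation}

For (M1) and (M3), let $\hat h$ solve the same equation with pure specular reflection. Then $u:=h-\hat h$ satisfies $\gamma_-u\le\bar a\,\SSS(\gamma_+u)_++(1-\bar a)\DDD\gamma_+h$. By Lemma~\ref{lem:energy} with $W=1$ and by \eqref{eq:norm},
$$
\|u_+(T)\|_2^2\le\int_{\Gamma_-}(1-\bar a)(\DDD\gamma_+h)^2d\xi\lesssim\int_{\Gamma_+}(1-\bar a)(\gamma_+h)^2d\xi .
$$

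For (M2), we embed $\bar\Omega$ in a large torus. We extend $B$ by $\zeta(x)B(\pi(x),v)$. Here $\pi$ is the nearest point projection on $\bar\Omega$, and $\zeta$ is a cutoff equal to $1$ on $\bar\Omega$ and supported where $\pi$ is Lipschitz. Outside $\Omega$ we set $P:=-K'\jv^\sigma$ with $K'$ large. This preserves \eqref{eq:R1}, \eqref{eq:hypBP}, and \eqref{eq:norm} for $W=1$. Let $\hat h$ be the solution on the torus with datum $h_0\one_\Omega$. In $\OO$, the function $u:=h-\hat h$ satisfies $\gamma_-u\le\gamma_-h$. Lemma~\ref{lem:energy}, with $0$ in place of $\bar a$, gives
$$
\|u_+(T)\|_2^2\le\int_{\Gamma_-}(\gamma_-h)^2d\xi\lesssim\int_{\Gamma_+}(\gamma_+h)^2d\xi .
$$
Since $\sup\bar a<1$, this proves \eqref{eq:compare} again.

\smallskip\noindent\textit{Step 2. The $L^1-L^2$ estimate.}
Let $y(t):=N(h(t))$. From $0\le h\le\hat h+(h-\hat h)_+$, Proposition~\ref{prop:model}, \eqref{eq:compare} and \eqref{eq:diss}, we get
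$$
y(T)\le C\big(y(0)-y(T)\big)+CT^{-\alpha}\|h_0\|_{1,m}^2 .
$$
By \eqref{eq:L1}, Lemma~\ref{lem:iter} applies with $\theta=C/(C+1)$. Hence $\|S_th_0\|_2\lesssim t^{-\alpha/2}\|h_0\|_{1,m}$ for $t\le1$.

\smallskip\noindent\textit{Step 3. Duality.}
The dual problem satisfies the same hypotheses, so that $\|\jv^{-m}S_th_0\|_\infty\lesssim t^{-\alpha/2}\|h_0\|_2$. Writing $S_t=S_{t/2}S_{t/2}$, we obtain
$$
\|\jv^{-m}S_th_0\|_\infty\lesssim t^{-\alpha}\|\jv^mh_0\|_1,\qquad t\le1 .
$$
For $t>1$ we use $S_t=S_1S_{t-1}$ and \eqref{eq:L1}. Returning to $f=\widetilde\omega^{-1}h$ gives \eqref{eq:ultra} and \eqref{eq:ultraweak}.
\end{proof}

\section{Constructive asymptotic estimate}\label{sec:KR}

\subsection{The interior Harnack inequality}
Let $\OO_\eps:=\{(x,v)\in\OO;\ \mathrm{dist}(x,\partial\Omega)>\eps,\ |v|<1/\eps\}$. We quote the following result from \cite[Theorem~3]{GIMV} and \cite[Theorem~6.1]{CGMM}; the latter relies on \cite{GM,LRR1}. The proofs are interior ones. They use only the connectedness of $\Omega$ and local bounds on the coefficients.

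\begin{theo}\label{theo:Harnack}
Let $h,\nabla_vh\in L^2(\UU)$ and $\TT h=\Delta_vh+B\cdot\nabla_vh+Ph$, with $B,P$ locally bounded. Then $h$ is locally H\"older continuous in $\UU$, with local norms controlled by $\|h\|_{L^2(\UU)}$. If $h\ge0$, $0<T_0<T_1<T$ and $\eps>0$, then
$$
\sup_{\OO_\eps}h(T_0)\le C\inf_{\OO_\eps}h(T_1),
$$
where $C$ depends on $T_0,T_1,\eps,\Omega$ and on local bounds for $B$ and $P$.
\end{theo}

\subsection{Proof of Theorem~\ref{theo:KR}}
By Lemma~\ref{lem:red}, it is enough to treat a reduced problem with $\sigma>0$ in unweighted spaces. Every estimate below also holds for $S_t^*$.

\smallskip\noindent\textit{Step 1. Tightness.}
By Theorem~\ref{theo:ultra}(i) and \eqref{eq:gain}, there is $m>0$ such that $\|S_1h\|_\infty+\|S_1h\|_{1,m}\lesssim\|h\|_1$. Splitting the velocities at $|v|=\eps^{-1/(d+m)}$, we find
\begin{equation}\label{eq:tight}
\|\one_{\OO\setminus\OO_\eps}S_1h\|_1\le\xi_\eps\|h\|_1,\qquad\xi_\eps:=C\eps^{m/(d+m)} .
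\end{equation}
Since $S_t$ maps $L^1$ to $L^2$ for $t>0$, Theorem~\ref{theo:Harnack} applies at positive times. By \eqref{eq:tight} and Ascoli's theorem, $S_1$ is compact on $L^1$. Moreover there are constants $H_\eps$ such that
\begin{equation}\label{eq:H}
\sup_{\OO_\eps}S_1h\le H_\eps\inf_{\OO_\eps}S_2h,\qquad0\le h\in L^1 .
\end{equation}

\smallskip\noindent\textit{Step 2. The eigenfunctions.}
Fix a nonzero $\varphi\in C_c^\infty(\OO)$ with $0\le\varphi\le1$. By \eqref{eq:weak}, $\langle S_t\varphi,\varphi\rangle\ge\|\varphi\|_2^2-Ct$. At some explicit time $t_0\in(0,1)$, the supremum of $S_{t_0}\varphi$ on the support of $\varphi$ is thus bounded below. Theorem~\ref{theo:Harnack} then gives $S_1\varphi\ge\rho_0\varphi$ with a constructive $\rho_0>0$. Hence the spectral radius $\rho$ of $S_1$ on $L^1$ satisfies $\rho_0\le\rho\le\|S_1\|_{L^1\to L^1}$.

The classical Krein-Rutman theorem \cite{KR} states that a compact positive operator on $L^1$ with positive spectral radius has a nonnegative eigenvector for that value. We get $h_1,g_1\ge0$ with
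$$
S_1h_1=\rho h_1,\qquad S_1^*g_1=\rho^*g_1,\qquad\|h_1\|_1=\|g_1\|_1=1,
$$
and we may assume $\rho^*\ge\rho_0$. By Step~1, both functions are continuous and bounded by a constructive constant. If $\xi_\eps\le\rho_0/2$, then $\int_{\OO_\eps}h_1\ge1/2$ by \eqref{eq:tight}, and \eqref{eq:H} gives
\begin{equation}\label{eq:low}
\inf_{\OO_\eps}h_1\ge(2\rho H_\eps|\OO_\eps|)^{-1}.
\end{equation}
The same kind of bound holds for $g_1$. So both are positive in $\OO$, $\langle h_1,g_1\rangle$ is bounded below constructively, and $\rho=\rho^*$.

\smallskip\noindent\textit{Step 3. A Lyapunov inequality and a coupling inequality.}
Let $\widetilde S_n:=\rho^{-n}S_n$ and $[h]:=\langle|h|,g_1\rangle$, so that $[\widetilde S_nh]=[h]$ for $h\ge0$. By \eqref{eq:H} and \eqref{eq:low},
$$
\sup_{\OO_\eps}\widetilde S_2|h|\le\rho H_\eps\inf_{\OO_\eps}\widetilde S_3|h|\le C_\eps[h].
$$
Using \eqref{eq:tight} with $\eps$ small, we deduce that for some $\Lambda>0$,
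\begin{equation}\label{eq:Lyap}
\|\widetilde S_2h\|_1\le\tfrac14\|h\|_1+\Lambda[h].
\end{equation}

Assume now $\langle h,g_1\rangle=0$. For every $\eps$,
$$
\tfrac12[h]=\langle\widetilde S_1h_\pm,g_1\rangle\le\|g_1\|_\infty\Big(\frac{\xi_\eps}{\rho_0}\|h\|_1+|\OO_\eps|\sup_{\OO_\eps}\widetilde S_1h_\pm\Big).
$$
We choose a new small $\eps$ such that $2\|g_1\|_\infty\xi_\eps/\rho_0\le1/(8\Lambda)$. By \eqref{eq:H}, both $\widetilde S_2h_+$ and $\widetilde S_2h_-$ are bounded below on $\OO_\eps$ by a constant times $([h]-\|h\|_1/(8\Lambda))_+$. Now
$$
|\widetilde S_2h|=\widetilde S_2|h|-2\min(\widetilde S_2h_+,\widetilde S_2h_-).
$$
Integrating against $g_1$, we find a constructive $\delta\in(0,1)$ such that
\begin{equation}\label{eq:coupling}
[\widetilde S_2h]\le(1-\delta)[h]+\frac\delta{8\Lambda}\|h\|_1 .
\end{equation}

\smallskip\noindent\textit{Step 4. Convergence.}
Let $\|h\|_*:=[h]+\frac\delta{2\Lambda}\|h\|_1$, a norm equivalent to $\|\cdot\|_1$. When $\langle h,g_1\rangle=0$, \eqref{eq:Lyap} and \eqref{eq:coupling} give
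$$
\|\widetilde S_2h\|_*\le\Big(1-\frac\delta2\Big)[h]+\frac\delta{4\Lambda}\|h\|_1\le\Big(1-\frac\delta2\Big)\|h\|_* .
$$
Hence $\widetilde S_{2n}$ converges geometrically in operator norm to $\Pi:=\langle\cdot,g_1\rangle h_1/\langle h_1,g_1\rangle$.

It follows that $S_t$ commutes with $\Pi$, so that $S_th_1$ is a multiple of $h_1$. The factor is continuous and multiplicative in $t$, and so equals $e^{\lambda_1t}$ with $\lambda_1:=\log\rho$. Then $\Pi S_t=e^{\lambda_1t}\Pi$ gives $S_t^*g_1=e^{\lambda_1t}g_1$. We obtain
$$
\|S_t-e^{\lambda_1t}\Pi\|_{L^1\to L^1}\le Ce^{\lambda_2t},\qquad\lambda_2:=\lambda_1+\tfrac12\log(1-\delta/2).
$$
After decreasing $\delta$, the same holds for $S_t^*$. This is the bound for $S_t$ on $L^\infty$, and interpolation gives it on $L^p$. Applying it to $h_0-\Pi h_0$ proves \eqref{eq:KR}, with $f_1$ and $\phi_1$ suitable multiples of $\widetilde\omega^{-1}h_1$ and $\widetilde\omega g_1$.

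Any other nonzero nonnegative eigenfunction has a positive pairing with $g_1$. Its eigenvalue is thus $\lambda_1$, and it is a multiple of $h_1$ by \eqref{eq:KR}. The same applies to the dual eigenfunction, which proves uniqueness.

\smallskip\noindent\textit{Step 5. Data without moments.}
Assume (W) and $\omega=\jv^k$. Then $\sigma=1$ and $|B|=o(|v|^2)$, so every $m\in[-k,0]$ is allowed. By \eqref{eq:L1}, $S_t$ is bounded for the norm $\|h\|_{1,-k}\simeq\|f\|_1$. Finitely many applications of \eqref{eq:gain} give $\|S_{1/2}h\|_1\lesssim\|h\|_{1,-k}$. Therefore
$$
|\langle h,g_1\rangle|=e^{-\lambda_1/2}|\langle S_{1/2}h,g_1\rangle|\lesssim\|h\|_{1,-k},
$$
which means that $\phi_1$ is bounded. By ultracontractivity, $S(1)$ maps $L^1$ to $L^1_\omega\cap L^\infty_\omega$. We obtain \eqref{eq:KRL1} by applying \eqref{eq:KR} to $S(1)f_0$. \qed

\section{About the optimality}\label{sec:sharp}

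We now work with the original unknown. Formula \eqref{eq:weak} holds for $f$ with $(b,c)$ in place of $(B,P)$, and $\cA,\LL^*$ are understood accordingly. We take $0\le f_0\in C_c(\OO)$ with mass $1$.

In parts (2) and (3) of Theorem~\ref{theo:sharp} the mass is conserved. To see this, test with $\chi(|v|/R)$ and let $R\to\infty$. The interior error vanishes by \eqref{eq:L1}, the specular terms cancel, and the diffusive terms cancel in the limit because $\iota_D\gamma_+f\in L^1(\Gamma_+,d\xi)$.

\subsection{Gliding solutions in the ball}
Let $\mathsf Jx:=(-x_2,x_1,0,\dots,0)$. For $r>0$ and $|x|\le1$, we set
\begin{equation}\label{eq:Q0}
Q_r(x,v):=|v|^2-2r\,v\cdot\mathsf Jx+r^2=|v-r\mathsf Jx|^2+r^2(1-x_1^2-x_2^2).
\end{equation}
This combination of energy and angular momentum satisfies $v\cdot\nabla_xQ_r=0$ and $Q_r\ge(|v|-r)^2$. It is invariant under $\VV_x$ on the unit sphere. We also set $\Psi(z):=(1-z)_+^3$, which is convex with $-3\le\Psi'\le0$ on $\R_+$.

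\begin{proof}[Proof of Theorem~\ref{theo:sharp}(2)]
Let $T$ be small, $R\ge1$ and $TR^\sigma\le1$.

\smallskip\noindent\textit{Step 1. A moving test function.}
Let $\beta(r):=(1+r^2)^{(\gamma-2)/2}$, so that $b=\beta(|v|)v$. We follow a particle which slows down along the equator:
$$
r'=-\beta(r)r,\quad r(0)=R,\qquad e'=r\,\mathsf Je,\quad e(0)=e_1 .
$$
Since $\beta(r)\lesssim R^\sigma\le1/T$, we have $r\simeq R$ and $R-r\lesssim TR^{\gamma-1}$ on $[0,T]$. Set
$$
Q(t,x,v):=Q_{r(t)}(x,v)+T^{-2}|x-e(t)|^2 .
$$
Since $Q_r$ is homogeneous of degree $2$ in $(r,v)$,
$$
(\partial_t+\cA)Q_{r}=2d-2\beta(r)Q_r+2\big(\beta(r)-\beta(|v|)\big)\,v\cdot(v-r\mathsf Jx).
$$
On $\{Q\le r^2/4\}$ we have $|v|\simeq R$, and the last term is at most $CR^{\gamma-2}Q\le CQ/T$. Since $\mathsf J$ is antisymmetric,
$$
(\partial_t+\cA)\,T^{-2}|x-e|^2=2T^{-2}(x-e)\cdot(v-r\mathsf Jx)\le Q/T .
$$
Therefore
\begin{equation}\label{eq:AQ}
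(\partial_t+\cA)Q\le C_1(1+Q/T)\qquad\text{on }\{Q\le r^2/4\}.
\end{equation}
Let $\varphi:=\Psi\big(e^{-C_1t/T}Q/(MT)\big)$ with $M:=12C_1$. It is supported in $\{Q\le Me^{C_1}T\}$, where \eqref{eq:AQ} applies if $T$ is small. By convexity of $\Psi$,
$$
(\partial_t+\cA)\varphi\ge-\frac{3C_1}{MT}=-\frac1{4T}.
$$
We have $\varphi(0,e_1,Re_2)=1$. We take $f_0$ supported so close to $(e_1,Re_2)$ that $\int f_0\varphi(0)\ge3/4$ and $\|\jv^\ell f_0\|_{L^1_\omega}\lesssim R^\ell\omega(Re_2)$. The boundary term in \eqref{eq:weak} vanishes, so that
\begin{equation}\label{eq:half}
\int_Af(T)\ge\frac12,\qquad A:=\{Q(T)\le Me^{C_1}T\}.
\end{equation}

\smallskip\noindent\textit{Step 2. The set $A$.}
By \eqref{eq:Q0}, on $A$ we have
$$
|v-r\mathsf Jx|\lesssim\sqrt T,\qquad|x-e|\lesssim T^{3/2},\qquad\sum_{i\ge3}x_i^2\le1-x_1^2-x_2^2\lesssim\frac T{R^2}.
$$
Hence
$$
|A|\lesssim T^{d/2}\cdot T^{3/2}\min\Big(T^{3/2},\frac T{R^2}\Big)\cdot\min\Big(T^{3/2},\frac{\sqrt T}R\Big)^{d-2}\simeq\frac1{\KK(T,R)} .
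$$
On $A$ we also have $|v|\simeq R$ and $\big||v|-R\big|\lesssim TR^{\gamma-1}+\sqrt T$. Since $2s-2\le\gamma+s-2\le\sigma$,
$$
|\log\omega(v)-\log\omega(Re_2)|\lesssim R^{s-1}\big(TR^{\gamma-1}+\sqrt T\big)\lesssim1 .
$$
With \eqref{eq:half}, this gives $\|f(T)\|_{L^\infty_\omega}\gtrsim\omega(Re_2)\KK(T,R)$, which is \eqref{eq:lower}.

If $\sigma>0$, we choose $R=T^{-1/\sigma}$, and the matching upper bound is Theorem~\ref{theo:ultra}(iii). If $\sigma=0$, we let $R\to\infty$ with $T$ fixed, and $\KK(T,R)$ grows like $R^d$.
\end{proof}

\subsection{The interior lower bound and the spherical shell}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}(1)]
Fix $x_0\in\Omega$ and let $Q:=|v|^2+T^{-2}|x-x_0|^2$. The inequality in \eqref{eq:AQ} holds on $\{Q\le1\}$, because $b$ is locally bounded. We define $\varphi$ as above, with $M$ to be chosen. For small $T$ it vanishes near $\Sigma$.

Take $f_0$ supported close to $(x_0,0)$. By \eqref{eq:L1}, the mass of $f(t)$ is bounded for $t\le1$ by a constant $C_2$ independent of $M$ and $T$. Since $c-\Div_vb$ is locally bounded, \eqref{eq:weak} gives
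$$
\int f(T)\varphi(T)\ge\frac34-C_2\Big(\frac{3C_1}M+CT\Big)\ge\frac12
$$
for $M$ large and then $T$ small. The support of $\varphi(T)$ has measure $O(T^{2d})$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}(3)]
On the inner sphere $x\cdot n_x<0$. In the first configuration, \eqref{eq:Lions} therefore holds with $x_0=0$, and so does (W).

In the second configuration (F$_0$) holds, so the semigroup is defined. Suppose that \eqref{eq:KR} holds for $p=1$. Conservation of mass forces $\lambda_1=0$, and $\langle f_0,\phi_1\rangle f_1=f_1/\int f_1=:f_\infty$ for every $f_0$ of mass $1$.

For $R\ge1$, let $\varphi:=\Psi(4Q_R/R^2)$. On its support, $|v|\ge R/2$ and $|x|^2\ge3/4$, so the boundary term in \eqref{eq:weak} vanishes. Moreover $v\cdot\nabla_x\varphi=0$, and $\varphi$ is a fixed function of $(x,v/R)$. Hence $|\LL^*\varphi|\lesssim R^{-2}$.

Fix $t>0$ and take $f_0$ supported close to $(e_1,Re_2)$. For $R$ large, at least half of the mass of $f(t)$ lies in $\{|v|\ge R/2\}$. With $\omega=\jv^k$, \eqref{eq:KR} gives
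$$
\tfrac12(R/2)^k-\|f_\infty\|_{L^1_\omega}\le Ce^{\lambda_2t}\big((2R)^k+\|f_\infty\|_{L^1_\omega}\big).
$$
Letting $R\to\infty$, we get $Ce^{\lambda_2t}\ge4^{-k}/2$ for all $t$. This contradicts $\lambda_2<0$.
\end{proof}

\end{document}
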